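# Multiple Context-Free Tree Grammars: Optimal and Parallel Lexicalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of lexicalizing a finitely ambiguous multiple context-free tree grammar is determined. The multiplicity has to grow by at most 1, whatever the ranks of the lexical symbols, and the width need not grow at all if it exceeds the multiplicity. In particular, the simple context-free tree grammars of any fixed width at least 2 are closed under strong lexicalization. For all values of multiplicity and width, every increase made by our constructions is shown to be unavoidable. Finitely ambiguous parallel multiple context-free tree grammars can be lexicalized too, as conjectured by Engelfriet, Maletti, and Maneth. For grammars that may copy variables this fails.

## 1. Introduction

A tree grammar is lexicalized with respect to a set $\Delta$ of terminal symbols if each of its rules contains a symbol of $\Delta$. Such a grammar is finitely ambiguous: it generates only finitely many trees with a given number of lexical symbols. The lexicalization problem asks whether every finitely ambiguous grammar has a lexicalized grammar for the same tree language, and at what cost. The case where all lexical symbols have rank 0 is known as strong lexicalization.

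Kuhlmann and Satta [6] showed that tree adjoining grammars are not closed under strong lexicalization. Maletti and Engelfriet [7] showed that simple context-free tree grammars are, with an increase by 1 of the *width* $\theta$, the maximal rank of a nonterminal. The strongest result known to us is the main theorem of Engelfriet, Maletti, and Maneth [4, Theorem 44]; see also [3]. It concerns multiple context-free tree grammars (MCFTGs), in which up to $\mu$ nonterminals are rewritten simultaneously; $\mu$ is the *multiplicity*. It lexicalizes every finitely ambiguous MCFTG with

$$\text{multiplicity } \mu+\mathit{mrk}_\Delta \quad\text{and}\quad \text{width } \theta+1,$$

where $\mathit{mrk}_\Delta$ is the maximal rank of a lexical symbol. The new grammar is even $\mathrm{LDT^R}$-equivalent to the old one, which means that their derivation trees are closely related. Lower bounds are given in [4, Remark 53] for $\mu=\theta=1$. The conclusion of [4] asks whether the two bounds are optimal, and whether two copying extensions, the parallel and the general MCFTGs, can be lexicalized.

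We answer these questions. Our main result (Theorem 10) is that a finitely ambiguous MCFTG of multiplicity at most $\mu$ and width at most $\theta$ can be lexicalized within the bounds of Table 1.

| | $\mathit{mrk}_\Delta=0$ | arbitrary $\Delta$ |
|---|---|---|
| $\theta>\mu$ | $(\mu,\ \theta)$ | $(\mu+1,\ \theta)$ |
| $1\le\theta\le\mu$ and $\mu\ge2$ | $(\mu,\ \theta+1)$ | $(\mu+1,\ \theta+1)$ |
| $\theta=\mu=1$ | $(1,\ 2)$ | $(2,\ 1)$ |
| $\theta=0$ | $(\mu,\ 1)$ | $(\mu,\ 1)$ |

*Table 1. Multiplicity and width $(\mu',\theta')$ after lexicalization.*

Every increase in the table is necessary (Theorem 18). Where $\mu'>\mu$, multiplicity $\mu$ does not suffice for any width. Where $\theta'>\theta$, width $\theta$ does not suffice for multiplicity $\mu'$. These lower bounds hold against all equivalent grammars, however they are constructed.

The multiplicity $\mu'$ can always be attained with $\mathrm{LDT^R}$-equivalence and width $\theta+1$. The constructions that preserve the width merge rules, and for them we claim ordinary equivalence only.

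For $\mu=1$ the table shows that the increase of the width in [7] is needed exactly when $\theta\le1$. Multi-dimensional tree adjoining grammars behave differently: there the dimension has to increase at every level [1].

We also prove the conjecture of [4, Section 10] that finitely ambiguous parallel MCFTGs can be lexicalized (Theorem 19), and we refute the corresponding statement for general MCFTGs (Theorem 21).

Our constructions use the technique of [4, 7], which cuts a lexical symbol out of a generated tree and passes it up the derivation tree. The improvement comes from a counting argument that finds a cheap place for the cut. The lower bounds combine a bracket argument in the tradition of [5, 6] with an interchange argument in the style of Ogden, Ross, and Winklmann [8].

Section 2 fixes terminology. Section 3 contains two normal forms and the counting argument. Sections 4 and 5 prove the upper and lower bounds, and Section 6 treats the copying extensions.

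## 2. Preliminaries

We follow the notation of [4] and cite its results by their numbers in the arXiv version. Trees are identified with strings in prefix notation, and we often omit the parentheses after unary symbols. A *pattern* of rank $k$ is a tree in which each of the variables $x_1,\dots,x_k$ occurs exactly once, and no other variable occurs. A *forest* is a sequence of patterns. Its *size* is its number of non-variable positions. Second-order substitution of a forest $v$ for a sequence $B$ of symbols is written $u[B\leftarrow v]$.

An *MCFTG* $G=(N,\mathcal N,\Sigma,S,R)$ has ranked alphabets $N$ of nonterminals and $\Sigma$ of terminals. The finite set $\mathcal N$ consists of *big nonterminals*, which are nonempty repetition-free sequences of nonterminals. It contains the nullary initial nonterminal $S$. A rule has the form $A\to(u,\mathcal L)$. Here $A\in\mathcal N$, the forest $u$ over $N\cup\Sigma$ has the same sequence of ranks as $A$, and the *links* $B\in\mathcal L\subseteq\mathcal N$ partition the nonterminals of $u$. No nonterminal occurs twice in $u$. Without this last requirement, $G$ is a *parallel* MCFTG (PMCFTG).

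If $\rho=A\to(u,\{B_1,\dots,B_k\})$ and $d_i$ is a derivation tree of type $B_i$ for each $i$, then $\rho(d_1,\dots,d_k)$ is a *derivation tree* of type $A$. Its *value* is $u[B_i\leftarrow\mathrm{val}(d_i)\mid 1\le i\le k]$. The language $L(G)$ consists of the values of the derivation trees of type $S$. An *alias* of a big nonterminal is a copy with the same rules. Aliases allow a rule to have several independent links of the same kind, and we introduce them tacitly.

The multiplicity $\mu(G)$ is the maximal length of a big nonterminal. The width $\theta(G)$ is the maximal rank of a nonterminal. The rule-width $\lambda(G)$ is the maximal number of links of a rule. The *simple context-free tree grammars* are the MCFTGs of multiplicity 1. We assume that $S$ occurs in no right-hand side, and we remove unreachable and useless big nonterminals.

Two grammars are *equivalent* if they generate the same tree language. They are *$\mathrm{LDT^R}$-equivalent* if linear deterministic top-down tree transducers with regular look-ahead translate their derivation trees of type $S$ into each other, preserving values. This relation is transitive [4, Proposition 13].

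Fix a set $\Delta\subseteq\Sigma$ of *lexical* symbols. For a rule $\rho$, let $\mathrm{lex}(\rho)$ be its number of occurrences of lexical symbols and $\mathrm{lnk}(\rho)$ its number of links. The rule is *terminal* if it has no links, *initial* if its left-hand side is $S$, and *proper* unless it is both. The grammar is

- *finitely ambiguous* if, for each $n$, only finitely many trees of $L(G)$ have $n$ lexical positions;
- *lexicalized* if $\mathrm{lex}(\rho)\ge1$ for all proper rules;
- *growing* if $\mathrm{lex}(\rho)+\mathrm{lnk}(\rho)\ge2$ for all proper rules.

**Proposition 1** ([4, Theorem 37 and Lemma 22]). *Let $G$ be an MCFTG.*

1. *It is decidable whether $G$ is finitely ambiguous. If it is, an $\mathrm{LDT^R}$-equivalent growing MCFTG can be constructed. That grammar is lexicalized if every rule of $G$ with at least two links contains a lexical symbol.*
2. *There is an equivalent* permutation-free *MCFTG, in whose patterns the variables occur in increasing order. It is lexicalized if $G$ is.*

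*Neither construction increases $\mu$, $\theta$, or $\lambda$.*

The clauses on lexicalization are read off from the constructions. In (1), each new rule with at least two links contains all terminals of an old rule with at least as many links [4, Lemmas 28 and 32]. In (2), each new rule has the terminals of an old rule.

## 3. Normal forms

We first enlarge the terminal rules, in the way that epsilon-rules are removed from a context-free grammar (cf. [4, Lemma 28]).

**Lemma 2.** *For every growing MCFTG and every $n\ge0$ there is an $\mathrm{LDT^R}$-equivalent growing MCFTG in which $\mathrm{lex}(\rho)>n$ for all non-initial terminal rules $\rho$. The parameters $\mu,\theta,\lambda$ do not increase.*

*Proof.* Call a derivation tree of non-initial type *small* if its value has at most $n$ lexical positions. Summing $\mathrm{lex}+\mathrm{lnk}\ge2$ over its nodes shows that such a value has more lexical positions than the derivation tree has nodes. So there are finitely many small derivation trees.

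In each rule, substitute values of small derivation trees for any subset of the links, in all possible ways. Then delete the non-initial terminal rules with $\mathrm{lex}\le n$. The resulting grammar is growing. A transducer translates old derivation trees into new ones by recognizing the small subtrees with its look-ahead, deleting them, and relabeling their parents. It never needs a deleted rule. A tree homomorphism that reinserts small subtrees translates back. ∎

The next normal form enlarges all rules, and it also applies to parallel grammars. A PMCFTG is *typed* if some of its nonterminals are declared *lexical*, subject to the following condition. In every non-initial rule $(A_1,\dots,A_m)\to((u_1,\dots,u_m),\mathcal L)$, the nonterminal $A_j$ is lexical if and only if $u_j$ contains a lexical symbol or a lexical nonterminal. The *weight* of a rule is the total number of occurrences of lexical symbols and lexical nonterminals in its right-hand side.

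**Lemma 3.** *There is an algorithm that, given a PMCFTG $G$ and $n\ge1$, either correctly reports that $G$ is not finitely ambiguous, or constructs an equivalent typed PMCFTG whose proper rules all have weight greater than $n$. Multiplicity and width do not increase, and an MCFTG is turned into an MCFTG.*

*Proof.* A terminal pattern is of one of three kinds: it equals $x_1$, it contains a lexical symbol, or neither. The kind of a substitution instance is determined by the kinds of the substituted patterns. So we can annotate every non-initial nonterminal with the kind of pattern it generates. After removing useless big nonterminals, substitute $x_1$ for the nonterminals of the first kind and drop them (cf. [4, Lemma 40]). Now $G$ is typed, and no pattern of a right-hand side equals $x_1$.

A *derived rule* is obtained from a rule by repeatedly expanding a link with one of its rules, using fresh aliases for the new links. We identify derived rules that differ only in the choice of aliases. Expansion decreases neither size nor weight. It multiplies the weight by at most $w$, where $w\ge1$ bounds the weights of the rules of $G$.

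Let $R'$ consist of the derived rules with weight in the interval $(n,n^2w]$ and the initial terminal derived rules of weight at most $n$. These rules clearly generate a subset of $L(G)$.

For the converse, call a derivation tree small if its value has at most $n$ lexical positions. The small derivation trees of type $S$ are covered by initial terminal rules. Given a derivation tree that is not small, start with the rule at its root, and expand links as the tree prescribes until the weight exceeds $n$. At that moment the weight is at most $nw$. Then completely expand every link whose subtree is small. This multiplies the weight by at most $n$, so the result is in $R'$. The subtrees of the remaining links are not small, and we continue by induction.

It remains to show that $R'$ is finite and to compute it. For each big nonterminal $A$, fix a forest that it generates, and a derivation tree of type $S$ in which exactly one occurrence of $A$ is left unexpanded. Use these to complete a derived rule of weight at most $n^2w$ to a tree of $L(G)$. That tree is at least as large as the rule. It has at most $m$ lexical positions, for a computable constant $m$, because non-lexical nonterminals contribute none.

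Let $L_m$ be the set of trees in $L(G)$ with at most $m$ lexical positions. It is effectively the image of a regular tree language under a macro tree transducer [4, Sections 8 and 10]. Finiteness of such images is decidable, and finite ones can be computed [2]. If $L_m$ is infinite, then $G$ is not finitely ambiguous. Otherwise, let $M$ bound the sizes of its trees. Every rule of $R'$ has size at most $M$, and so do the derived rules through which it is obtained. Hence $R'$ is found by a finite closure computation. ∎

We now look for lexical symbols that are cheap to cut out. A subtree of a right-hand side, and also its root position, is *idle* if all its labels are in $\Sigma\setminus\Delta$. The *degree* $\deg(p)$ of a position $p$ is its number of non-idle children. An *anchor* is a lexical position of degree at most 1. The *fragment* of an anchor consists of its label together with its idle subtrees, with $x_1$ in place of the non-idle subtree if there is one. Thus a fragment is a terminal pattern of rank 0 or 1 with exactly one lexical position.

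**Lemma 4.** *Let $\rho$ be a rule with $a$ anchors, in an MCFTG of multiplicity at most $\mu$ and width at most $\theta$. Let $P$ be the set of nonterminal positions of its right-hand side. Then*

$$\mathrm{lex}(\rho)+\sum_{p\in P}(\deg(p)-1)\le\mu\theta+2a.$$

*Proof.* The non-idle positions form a forest, so the sum of $\deg(p)-1$ over all of them is at most 0. Each of the at most $\mu\theta$ variables contributes $-1$, and each anchor contributes at least $-1$. The other $\mathrm{lex}(\rho)-a$ lexical positions contribute at least 1 each. Non-lexical terminals contribute at least 0. ∎

## 4. Lexicalization

### 4.1. Skeletons and cuts

We generalize the skeletons of [4, Lemma 42]. A *skeleton* of a big nonterminal $A$ is a forest $K$ with the same ranks as $A$, built from terminals and new nonterminals. Each new nonterminal occurs once, and together they form a new big nonterminal $\langle A,K\rangle$. We abbreviate $K[\langle A,K\rangle\leftarrow v]$ by $K[v]$. The *trivial* skeleton merely renames the nonterminals of $A$.

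A rule

$$\langle A,K\rangle\to(u',\{\langle B_1,K_1\rangle,\dots,\langle B_k,K_k\rangle\})$$

*refines* the rule $A\to(u,\{B_1,\dots,B_k\})$ if

$$K[u']=u[B_i\leftarrow K_i\mid 1\le i\le k].\tag{1}$$

**Lemma 5.** *Let every big nonterminal of a PMCFTG $G$ have a finite set of* admissible *skeletons, and let only the trivial one be admissible for $S$. For every rule and every choice of admissible skeletons for its links, let one refinement with an admissible skeleton $K$ be given. Then these refinements form a grammar that is $\mathrm{LDT^R}$-equivalent to $G$.*

*Proof.* Let $d'$ be a derivation tree of type $\langle A,K\rangle$, and obtain $d$ by replacing each rule by one that it refines. By induction, (1) and associativity of substitution give $K[\mathrm{val}(d')]=\mathrm{val}(d)$. For $A=S$ the two values are therefore equal.

Conversely, the given refinements determine, for each derivation tree $d$ of $G$, such a tree $d'$ from the leaves upward. The skeleton at each node is computed by a deterministic bottom-up finite tree automaton. Thus both translations are relabelings with regular look-ahead. ∎

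We obtain refinements by *cutting*. Suppose that a terminal pattern $\varphi$ of rank $r$ occurs in a pattern $t$ of rank $m$. This means that

$$t=c[\Box\leftarrow\varphi[x_i\leftarrow s_i\mid 1\le i\le r]]$$

for a context $c$ with hole $\Box$ and trees $s_i$. Let $Z_0$ list the variables of $c$, and $Z_i$ those of $s_i$. Then $t$ is obtained from

$$C_0\bigl(Z_0,\ \varphi[x_i\leftarrow C_i(Z_i)\mid 1\le i\le r]\bigr)\tag{2}$$

by substituting $c,s_1,\dots,s_r$ for the new nonterminals $C_0,\dots,C_r$. Here the variables are renumbered, and $\Box$ becomes the last variable of $c$.

To cut $\varphi$ out of a component $t$ of the right side of (1), we put (2) into $K$ and put $c,s_1,\dots,s_r$ into $u'$. This adds $r$ components, and the new ranks are at most $m+1$. For given $\varphi$ and $m$ there are finitely many patterns (2).

**Lemma 6.** *Let $G$ be an MCFTG and $\mathcal D\subseteq\mathcal N\setminus\{S\}$. Suppose that every rule with left-hand side in $\mathcal D$ has a link in $\mathcal D$ or an anchor. Then there is an $\mathrm{LDT^R}$-equivalent MCFTG with the following properties.*

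1. *Each of its rules $\rho'$ refines a rule $\rho=A\to(u,\mathcal L)$ of $G$, and*
$$\mathrm{lex}(\rho')=\mathrm{lex}(\rho)+|\mathcal L\cap\mathcal D|-\begin{cases}1&\text{if }A\in\mathcal D,\\0&\text{otherwise.}\end{cases}$$
2. *The big nonterminals outside $\mathcal D$ are only renamed. For those in $\mathcal D$, length and maximal rank increase by at most 1. The length is unchanged if the required anchors can be chosen of degree 0.*

*Proof.* Fix an anchor in every rule that has its left-hand side in $\mathcal D$ but no link in $\mathcal D$. Let $\Phi$ be the set of fragments of these anchors. For $A\notin\mathcal D$, only the trivial skeleton is admissible. For $A\in\mathcal D$, a skeleton is admissible if one component has the form (2) with $\varphi\in\Phi$ and the others are trivial.

Given a rule and admissible skeletons of its links, form the right side of (1). It has $\mathrm{lex}(\rho)+|\mathcal L\cap\mathcal D|$ lexical positions. If $A\notin\mathcal D$, take it as $u'$. If $A\in\mathcal D$, cut out the fragment contributed by a link in $\mathcal D$ or, if there is no such link, the fragment of the fixed anchor. Now apply Lemma 5. ∎

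### 4.2. Multiplicity

**Lemma 7.** *Every finitely ambiguous MCFTG $G$ has an $\mathrm{LDT^R}$-equivalent lexicalized MCFTG $G'$ with*

$$\mu(G')\le\mu(G)+1,\qquad\theta(G')\le\theta(G)+1,\qquad\lambda(G')\le\lambda(G).$$

*If $\mathit{mrk}_\Delta=0$ or $\theta(G)=0$, then $\mu(G')\le\mu(G)$.*

*Proof.* By Proposition 1 and Lemma 2 we may assume that $G$ is growing and that its non-initial terminal rules have more than $\mu(G)\theta(G)$ lexical positions. By Lemma 4 each of these rules has an anchor. If $\mathit{mrk}_\Delta=0$ or $\theta(G)=0$, then a deepest lexical position of such a rule is an anchor of degree 0.

Apply Lemma 6 with $\mathcal D=\mathcal N\setminus\{S\}$. Every refinement of a proper rule $\rho$ has at least $\mathrm{lex}(\rho)+\mathrm{lnk}(\rho)-1\ge1$ lexical positions. ∎

### 4.3. Width

The width is preserved if we cut only big nonterminals whose ranks are all below $\theta$. For $\theta>\mu$, a right-hand side has too few variables for almost all of its links to use a nonterminal of full rank. This gives enough places to cut.

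**Lemma 8.** *Let $G$ be a finitely ambiguous MCFTG with $\mu(G)\le\mu$ and $\theta(G)\le\theta$, where $\theta>\mu$. Then $G$ has an equivalent lexicalized MCFTG of width at most $\theta$ and multiplicity at most $\mu+1$. If $\mathit{mrk}_\Delta=0$, the multiplicity is at most $\mu$.*

*Proof.* The weight of a rule of a typed MCFTG is at most $\mu(\mathrm{lex}+\mathrm{lnk})$. So by Lemma 3 we may assume that all proper rules satisfy

$$\mathrm{lex}(\rho)+\mathrm{lnk}(\rho)>\mu\theta+\mu+3.\tag{3}$$

Call a link of $\rho$ *narrow* if all its nonterminals have degree less than $\theta$ in $\rho$. Let $\rho$ be a proper rule with $s$ narrow links and $a$ anchors. We claim that

$$s+a\ge1\qquad\text{and}\qquad s+\mathrm{lex}(\rho)\ge2.\tag{4}$$

If either inequality fails, then $s\le1$ and $a\le1$. A narrow link contributes at least $-\mu$ to the sum in Lemma 4. Every other link contributes at least $(\theta-1)-(\mu-1)\ge1$. Hence

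$$\mathrm{lex}(\rho)+(\mathrm{lnk}(\rho)-1)-\mu\le\mu\theta+2,$$

which contradicts (3).

Next we turn degrees into ranks. For a link $B$ of a rule, let $\iota$ record which arguments of its nonterminals are idle in that rule, and which trees they are. Introduce a big nonterminal $B^\iota$ that lacks these arguments. There are finitely many such $B^\iota$. For a right-hand side $u$, obtain $u^\circ$ by deleting the idle arguments of all nonterminals and replacing each link by the corresponding $B^\iota$.

For each new big nonterminal $A^\iota$ and each rule $A\to(u,\mathcal L)$, form a rule for $A^\iota$ as follows. Substitute the trees recorded in $\iota$ for the corresponding variables of $u^\circ$, and renumber the other variables. The initial rules have the right-hand sides $u^\circ$. By induction on derivation trees, $A^\iota$ generates exactly the forests of $A$ with the recorded trees substituted. So the new grammar is equivalent to $G$.

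Let $\mathcal D$ be the set of its non-initial big nonterminals in which all ranks are less than $\theta$. The narrow links have become the links in $\mathcal D$. No rule has gained or lost a lexical symbol, and anchors have remained anchors. By (4), Lemma 6 applies and yields a lexicalized grammar. Its width is at most $\theta$ by the choice of $\mathcal D$. If $\mathit{mrk}_\Delta=0$, all anchors have degree 0, so the multiplicity does not increase. ∎

In one further case the additional component makes up for the additional rank.

**Lemma 9.** *Every finitely ambiguous MCFTG $G$ with $\mu(G)=1$ and $\theta(G)\le1$ has an equivalent lexicalized MCFTG of multiplicity at most 2 and width at most 1.*

*Proof.* We may assume that $G$ is growing. Then every pattern generated by a non-initial nonterminal contains a lexical symbol.

Read from the root to $x_1$, the right-hand side of a unary nonterminal is a string of unary nonterminals and *letters*. A letter is a pattern $\sigma(t_1,\dots,x_1,\dots,t_r)$ with $\sigma\in\Sigma$ and variable-free trees $t_i$ over $N\cup\Sigma$. Call it *heavy* if it contains a lexical symbol or a nonterminal. In this way every unary nonterminal $B$ generates a context-free language $W_B$ over a finite alphabet of letters.

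The language $W_B$ is finitely ambiguous with respect to the heavy letters. To see this, substitute fixed generated patterns for the nonterminals inside the letters, and use a fixed derivation around $B$. A string with $n$ heavy letters becomes a tree of $L(G)$ that is at least as large and has $O(n+1)$ lexical positions.

View $W_B$ as a language of monadic trees with an end marker. Apply Lemma 3 with $n=2$ to its grammar, and then Lemma 6 with all non-initial nonterminals in $\mathcal D$. Every cut is made above $x_1$, so all new nonterminals are unary. We obtain a grammar $H_B$ for $W_B$, of multiplicity at most 2, whose proper rules contain at least two heavy letters.

Construct a grammar $G_1$ equivalent to $G$ as follows.

- Keep the rules for the nullary nonterminals of $G$.
- For every argument $t$ of a letter such that $t$ contains a nonterminal, add a nullary nonterminal $[t]$ with the rule $[t]\to t$.
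- In all these rules, replace each unary $B$ by the right-hand side of an initial rule of $H_B$, in all possible ways, reading the end marker as $x_1$.
- Add the non-initial rules of all $H_B$.

In the last two steps each letter is read as a pattern, with $[t]$ in place of $t$.

Let $\mathcal D$ consist of the non-initial nullary nonterminals of $G_1$. Every heavy letter contains a link in $\mathcal D$ or an anchor. A terminal rule for a member of $\mathcal D$ contains a lexical symbol and no variable, so it has an anchor. Every nonterminal rule has a nullary link or a heavy letter. Hence Lemma 6 applies, and it gives multiplicity at most 2 and width at most 1.

A rule of $G_1$ with at least two links has two nullary links or two heavy letters. Its refinements therefore contain a lexical symbol. Proposition 1(1) finishes the proof. ∎

Together, Lemmas 7, 8, and 9 prove our main result.

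**Theorem 10.** *Let $G$ be a finitely ambiguous MCFTG with $\mu(G)\le\mu$ and $\theta(G)\le\theta$, and let $(\mu',\theta')$ be given by Table 1.*

1. *An equivalent lexicalized MCFTG of multiplicity at most $\mu'$ and width at most $\theta'$ can be constructed.*
2. *An $\mathrm{LDT^R}$-equivalent lexicalized MCFTG of multiplicity at most $\mu'$, width at most $\theta+1$, and rule-width at most $\lambda(G)$ can be constructed.*

**Corollary 11.** *For every $\theta\ge2$, the finitely ambiguous simple context-free tree grammars of width at most $\theta$ are closed under strong lexicalization.*

## 5. Lower bounds

### 5.1. Three grammars

Let $1\le\theta\le\mu$. We define three variants of a grammar $G$ of multiplicity $\mu$ and width $\theta$, with $\Delta=\{\delta\}$. Each variant comes with a number $\mu^*$.

- Variant I has $\theta=1$, a unary $\delta$, and $\mu^*=\mu$.
- Variant II has a nullary $\delta$ and $\mu^*=\mu$.
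- Variant III has $\mu\ge2$, a unary $\delta$, and $\mu^*=\mu+1$.

Note that $\mu^*<2\mu$ in all three cases. We will show that no equivalent lexicalized MCFTG has multiplicity at most $\mu^*$ and width at most $\theta$.

The grammar has a big nonterminal $(A_1,\dots,A_\mu)$ with an alias $(A'_1,\dots,A'_\mu)$. The rank of $A_j$ is $\theta$ for $j=1$, it is 0 for $2\le j\le\theta$, and it is 1 for $j>\theta$. The initial rule is

$$S\to\sigma\bigl(A_2,\dots,A_\theta,\ A_1(A_{\theta+1}\cdots A_\mu e,\ e,\dots,e)\bigr).$$

The *branching rule* uses unary *brackets* $l_j$ and $r_j$. Its components are

$$\begin{aligned}
A_1(x_1,\dots,x_\theta)&\to l_1A_1\bigl(A'_1(r_1x_1,\dots,r_\theta x_\theta),A'_2,\dots,A'_\theta\bigr),\\
A_j&\to l_jA_j&&(2\le j\le\theta),\\
A_j(x_1)&\to l_jA_jA'_jr_jx_1&&(\theta<j\le\mu).
\end{aligned}$$

The *leaf rule* has the components $A_j\to e$ for $2\le j\le\theta$ and $A_j(x_1)\to x_1$ for $j>\theta$. Its first component is

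$$A_1(x_1,\dots,x_\theta)\to\begin{cases}\tau(x_1)\text{ with }\tau=\delta&\text{in variant I,}\\ \tau(\delta,x_2,\dots,x_\theta,x_1)&\text{in variant II,}\\ \tau(E'Ee,Fx_2,x_3,\dots,x_\theta,x_1)&\text{in variant III.}\end{cases}$$

In variant III the second component is changed to $A_2\to F'e$ if $\theta\ge2$. If $\theta=1$, the first two components are $A_1(x_1)\to\tau(E'Ee,x_1)$ and $A_2(x_1)\to F'Fx_1$. The link $(E,F)$ has the rules

$$(Ex_1,Fx_1)\to(\delta Eb\,x_1,\ fFx_1)\qquad\text{and}\qquad(Ex_1,Fx_1)\to(\delta x_1,\ x_1).$$

We call the first of these a *pumping rule*. The link $(E',F')$ has the same two rules, with $E',F'$ and new unary terminals $b',f'$ in place of $E,F,b,f$.

Finally we add colors, which our notation suppresses. Let $\beta=(\mu+1)(\theta+1)$ and $q=2^{25\beta}$. Each pumping rule comes in $q$ versions, in which its two non-lexical terminals carry a common color. The branching rule comes in $2q$ versions: its brackets carry a common color and are either all *marked* or all unmarked. The size of a generated tree is linear in its number of $\delta$'s, so $G$ is finitely ambiguous.

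The applications of branching and leaf rules in a derivation form a binary tree $T$. Each inner node $v$ of $T$ generates brackets $l_j(v)$ and $r_j(v)$, and each leaf $z$ generates a position $\tau(z)$. The brackets with index $j$ form *track* $j$. In prefix order they spell the usual bracket word of $T$. The tracks are placed as follows.

- Track 1 and the positions $\tau(z)$ form one downward path, the *spine*.
- For $j>\theta$, track $j$ also lies on one downward path.
- For $2\le j\le\theta$, track $j$ is broken at the leaves of $T$. The brackets that follow a leaf $z$, up to the next leaf, lie on a path hanging from $\tau(z)$. Those before the first leaf hang from $\sigma$.

In variant III, the first subtree of $\tau(z)$ has the form $\delta^{m+1}b'^{\,m}\delta^{n+1}b^ne$. A downward path along track 2 leads from the $f$'s of $z$, through the brackets that follow $z$, to the $f'$'s of the next leaf.

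### 5.2. Pieces

Suppose that $H$ is a lexicalized MCFTG for $L(G)$ with $\mu(H)\le\mu^*$ and $\theta(H)\le\theta$. By Proposition 1 we may assume that $H$ is permutation-free.

Let $p$ be a node of a derivation tree of $H$ with value $t\in L(G)$. The *piece* $X_p$ is the set of positions of $t$ that are generated at or below $p$. For a set $X$ of positions, a *top* is a position in $X$ that has no parent in $X$. An *exit* is a position outside $X$ whose parent is in $X$. A piece is a disjoint union of at most $\mu^*$ connected sets, one for each nonempty pattern, and each of them has at most $\theta$ exits. This gives the following fact.

**(P)** A piece has at most $\mu^*$ tops. If it has exactly $\mu^*$, then each of its connected components has at most $\theta$ exits.

Let $B$ be the type of the subtree at $p$. Splitting the patterns of its value at their variables gives strings $w_1,\dots,w_m$ with $m\le\beta$, and

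$$t=y_0w_{\pi(1)}y_1\cdots w_{\pi(m)}y_m.\tag{5}$$

The permutation $\pi$ and the strings $y_i$ depend only on the derivation tree outside $p$. Replacing the $w_i$ by the strings of any other forest generated by $B$ gives another tree of $L(G)$.

**Lemma 12.** *There is a constant $\kappa$, depending only on $H$, with the following property. If the marked brackets of track $j$ in a piece $X$ are consecutive among all marked brackets of that track, then at most $\kappa$ of them have their partner outside $X$.*

*Proof.* Let $h$ erase all symbols except the marked brackets of track $j$. Then $h(t)$ is well-bracketed for every $t\in L(G)$. Classify the factorizations (5) by $B$, $\pi$, and the set $\{i\mid h(y_i)=\varepsilon\}$. In each of the finitely many classes fix one representative.

Insert the strings $w_i$ of $X$ into the representative of its class. Under $h$, the resulting tree becomes $y\,w\,y'$, where $w$ is the string of marked brackets of track $j$ in $X$ and $|yy'|$ is bounded. Every bracket that is unmatched in $w$ must be matched in $y$ or $y'$. ∎

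We enlarge $\kappa$ so that it also bounds the numbers of links and of terminal positions in each rule of $H$.

From now on $g$ is a sufficiently large integer. Let $T$ be the complete binary tree of height $5g$, where leaves have height 0. Mark the brackets of the nodes whose height lies in $(g,4g]$. In variant III, apply each pumping rule $g$ times at every leaf. This fixes a tree of $L(G)$ up to its colors. Its size is $O(g2^{5g})$, and hence less than $2^{6g}$.

A *class* is the set of colored positions generated by one rule application of $G$. The uncolored tree determines the classes, and a coloring belongs to $L(G)$ exactly if it is constant on each class. A piece *splits* a class if it contains some but not all of its positions.

**Lemma 13.** *There is a coloring in $L(G)$ such that every piece of each of its derivation trees splits fewer than $g/2$ classes.*

*Proof.* The *location* of a factorization (5) consists of $B$, $\pi$, and the lengths of all $y_i$ and $w_i$. It determines the piece. There are $O(2^{12\beta g})$ locations.

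Suppose that two colorings have factorizations with the same location. Taking the $w_i$ from one and the $y_i$ from the other gives a coloring in $L(G)$. So the two colorings agree on every split class. A location that splits at least $g/2$ classes therefore occurs for at most a fraction $q^{-g/2}=2^{-12.5\beta g}$ of the colorings in $L(G)$. For large $g$ these fractions add up to less than 1. ∎

Fix such a coloring and one derivation tree of $H$ for it.

### 5.3. Cores

Let $\|X\|$ be the number of positions $\tau(z)$ in a piece $X$. Call $X$ *light* if $\|X\|<2^{4g}$. We associate with every light piece an interval of leaves of $T$ that approximates it.

An inner node of $T$ is *inside* if its class is contained in $X$, and *outside* if its class is disjoint from $X$. Consider the $g$ nodes of height greater than $4g$ on the leftmost branch of $T$. Their closing brackets on the spine are separated by at least $2^{4g}$ positions $\tau(z)$. Since $X$ is light, (P) implies that at most $\mu^*$ of these nodes are inside. Fewer than $g/2$ are split, so one of them, $v_L$, is outside. Symmetrically, the rightmost branch has an outside node $v_R$ of height greater than $4g$.

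By Lemma 13 there is a height between 1 and $g$ at which no node is split. Fix one such height for $X$, and let $v_1,\dots,v_m$ be its nodes from left to right. In each track $j$ we define *passages* $0,\dots,m$:

- passage 0 runs from $l_j(v_L)$ to $l_j(v_1)$;
- passage $i$ runs from $r_j(v_i)$ to $l_j(v_{i+1})$, for $0<i<m$;
- passage $m$ runs from $r_j(v_m)$ to $r_j(v_R)$.

The passages are disjoint downward paths, and together they contain all marked brackets.

If $v_a$ begins a maximal run of inside nodes, then passage $a-1$ contains a top in each of the $\mu$ tracks. Since $\mu^*<2\mu$, there is at most one such run $v_a,\dots,v_b$. The *core* $I(X)$ is the set of leaves below this run. It is empty if there is no run.

If the core is nonempty, choose one *principal* top in passage $a-1$ of each track. There is at most one further top, which we call *spare*. In variants I and II there is none.

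A leaf $z$ is *exceptional* for $X$ in two cases: if $z\in I(X)$ and $\tau(z)\notin X$, or if $z\notin I(X)$ and $X$ contains $\tau(z)$ or a $\delta$ of $z$. Let $\eta=(\mu+1)2^g$.

**Lemma 14.** *A light piece has at most $\eta$ exceptional leaves.*

*Proof.* Let $z$ be an exceptional leaf below $v_i$. In the first case, the path from $\tau(z)$ to $r_1(v_i)$ contains a top. In the second case, the path from $l_1(v_i)$ to the position in question contains a top. These paths are disjoint for different $i$. So at most $\mu+1$ nodes $v_i$ have exceptional leaves, and each $v_i$ has at most $2^g$ leaves. ∎

The next lemma is the one that uses the exact bound on the width.

**Lemma 15.** *A light piece $X$ contains all $\delta$'s of all leaves in $I(X)$.*

*Proof.* Suppose that a $\delta$ of a leaf $z\in I(X)$ is not in $X$. We first show that $X$ has exactly $\mu^*$ tops and that no spare top lies on the spine. This is clear in variants I and II.

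In variant III, assume that there is no spare top off the spine. Then a downward path that avoids the spine and the principal tops cannot pass from outside $X$ into $X$. Hence all $b$'s of $z$ are outside $X$. Fewer than $g$ classes are split, so some $f$ of $z$ is outside $X$.

If the next leaf belongs to the core, then all its $f'$'s are outside $X$, since they lie below that $f$. By Lemma 13 one of its $b'$'s is outside $X$, and therefore all its $b$'s are. Repeating this argument, we find that some $f$ of the last leaf of the core is outside $X$. But $r_2(v_b)\in X$ lies below this $f$, a contradiction. So a spare top exists and lies off the spine.

In every variant it follows that $X$ contains the entire spine from $l_1(v_a)$ to $r_1(v_b)$. In variant I this is already a contradiction. In the other variants, consider the connected component of $X$ that contains this part of the spine. It has the following exits:

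- one on the spine, because passage $b$ of track 1 ends outside $X$;
- one on each of the $\theta-1$ paths of tracks $2,\dots,\theta$ that hang from the last leaf of the core, for the same reason;
- one in the first subtree of $\tau(z)$.

These $\theta+1$ exits contradict (P). ∎

A *block* of height $i$ is the set of the $2^i$ leaves below a node of height $i$.

**Lemma 16.** *Let $X$ be light and $g+\kappa<i\le4g$. If $|I(X)|>2^i$, then $I(X)$ is a union of blocks of height $i-\kappa$.*

*Proof.* A spare top can exist only if $\mu\ge2$, so some track has no spare top. In that track, $X$ contains a suffix of passage $a-1$, all of passages $a,\dots,b-1$, a prefix of passage $b$, and nothing of the other passages. So Lemma 12 applies to it.

Suppose that a node of height $i-\kappa$ has leaves both in and outside the core. The same then holds for its ancestors up to height $i$, and none of these $\kappa+1$ nodes contains the whole core. Each of them therefore has one bracket in a passage with index in $\{a,\dots,b-1\}$. Its other bracket is in a passage with index outside $\{a-1,\dots,b\}$. All these brackets are marked, which contradicts Lemma 12. ∎

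**Lemma 17.** *If $X_p$ is light and $\|X_p\|\ge2^{2g+1}$, then every leaf in $I(X_p)$ belongs to $I(X_{p'})$ for some child $p'$ of $p$.*

*Proof.* By Lemma 14, $|I(X_p)|>2^{2g}$. Let $J=2\kappa+1$. The node $p$ has at most $\kappa$ children. So there is an $i\in\{2g,2g-J,\dots,2g-\kappa J\}$ such that no child has a core of size in $(2^{i-J},2^i]$.

Suppose that $z\in I(X_p)$ lies in the core of no child. Let $Z$ be the block of height $i-\kappa$ that contains $z$. By Lemma 16, $Z\subseteq I(X_p)$, and $Z$ is disjoint from every child's core of size greater than $2^i$. We count the positions $\tau(z')\in X_p$ with $z'\in Z$. Each is generated at $p$ or lies in the piece of a child, so Lemma 14 gives

$$2^{i-\kappa}-\eta\ \le\ \kappa+\kappa(2^{i-J}+\eta)\ \le\ \kappa+2^{i-\kappa-1}+\kappa\eta.$$

This is false for large $g$, because $i\ge2g-\kappa J$ and $\eta=O(2^g)$. ∎

**Theorem 18.** *Consider an entry $(\mu',\theta')$ of Table 1. Let $\mathcal C$ be the class of finitely ambiguous MCFTGs of multiplicity at most $\mu$ and width at most $\theta$, with $\Delta$ as in the column of that entry.*

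1. *If $\mu'>\mu$, then some grammar in $\mathcal C$ has no equivalent lexicalized MCFTG of multiplicity at most $\mu$.*
2. *If $\theta'>\theta$, then some grammar in $\mathcal C$ has no equivalent lexicalized MCFTG of multiplicity at most $\mu'$ and width at most $\theta$.*

*Proof.* We first show that the grammar $H$ of Section 5.2 cannot exist. The piece of the root is not light. A lowest node whose piece is not light has a child $p$ such that $X_p$ is light and $\|X_p\|\ge2^{4g}/\kappa-1$.

Let $U$ be the set of nodes $p'$ at or below $p$ with $\|X_{p'}\|\ge2^{2g+1}$. Every position of $X_p$ is generated at a node of $U$, or lies in the piece of a node outside $U$ whose parent is in $U$. Hence

$$\|X_p\|\le|U|\cdot\kappa\,(1+2^{2g+1}).$$

Let $z\in I(X_p)$. Repeated use of Lemma 17 gives a node $p'\notin U$ below $p$ with $z\in I(X_{p'})$. By Lemma 15, all $\delta$'s of $z$ are generated at or below $p'$, and thus outside $U$.

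On the other hand, $H$ is lexicalized, so every node of $U$ generates a $\delta$. That $\delta$ must belong to a leaf outside $I(X_p)$, which is then exceptional for $X_p$. A leaf has at most $2g+2$ occurrences of $\delta$, so $|U|\le(2g+2)\eta$. Altogether $2^{4g}=O(g\,2^{3g})$, which is false for large $g$.

Statement (1) follows from variant I. Its trees are monadic, so every reduced grammar for them has width at most 1.

For $\theta\ge1$, statement (2) follows from variant II in the first column and from variant III in the second. For $\theta=0$, take the regular language of all trees over a binary $\sigma$ and a nullary $\delta$. In a lexicalized grammar of width 0, the initial rule places a $\delta$ at bounded depth. Large complete binary trees have no such $\delta$. ∎

## 6. Parallel and general MCFTG

A parallel rule such as $A\to\sigma(A,A)$ has one link and no lexical symbol. Yet it can be iterated without violating finite ambiguity, so it cannot be removed as a chain rule. The weight used in Lemma 3 takes such copying into account. Since any component may be copied later in the derivation, we cut a lexical symbol out of every component that has one.

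**Theorem 19.** *It is decidable whether a PMCFTG $G$ is finitely ambiguous. If it is, an equivalent lexicalized PMCFTG $G'$ can be constructed with*

$$\mu(G')\le\mu(G)\cdot(\mathit{mrk}_\Delta+1)\qquad\text{and}\qquad\theta(G')\le\theta(G)+1.$$

*In particular, strong lexicalization does not increase the multiplicity.*

*Proof.* Let $\mu=\mu(G)$, and run the algorithm of Lemma 3 with $n=\mu$. Unless it reports that $G$ is not finitely ambiguous, we may assume that $G$ is typed and that its proper rules have weight greater than $\mu$.

We define the admissible skeletons of a non-initial big nonterminal. The component of each lexical nonterminal has the form (2), with $\varphi=\delta(x_1,\dots,x_r)$ for some $\delta\in\Delta$. The other components are trivial.

Take a rule $A\to(u,\mathcal L)$ and admissible skeletons for its links. Each occurrence of a lexical nonterminal in $u$ contributes exactly one lexical symbol to the right side of (1). So the number of lexical positions of that forest equals the weight of the rule.

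If $A=S$, take this forest as $u'$. Otherwise, each component that belongs to a lexical nonterminal of $A$ contains a lexical symbol, because $G$ is typed. Cut one occurrence out of each such component. At most $\mu$ occurrences are removed, so at least one remains.

By Lemma 5, these refinements form an equivalent lexicalized PMCFTG. Every component is cut at most once, which gives the stated bounds.

Finally, a lexicalized PMCFTG is finitely ambiguous, because each application of a proper rule contributes a lexical position of its own. So this procedure also decides finite ambiguity. ∎

**Example 20.** The parallel rules $S\to\sigma(A,A)$, $A\to\sigma(A,A)$, and $A\to\delta$ generate the complete binary trees of positive height. With the skeleton $C(\delta)$ for $A$, the following lexicalized rules suffice:

$$S\to\sigma(\delta,\delta),\qquad S\to\sigma(C\delta,C\delta),\qquad Cx_1\to\sigma(Cx_1,C\delta),\qquad Cx_1\to\sigma(x_1,\delta).$$

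In a *general* (P)MCFTG, each variable of a left-hand side occurs at least once in the corresponding pattern, but it may be repeated [4, Section 10]. Here lexicalization is impossible, whatever multiplicity and width are allowed.

**Theorem 21.** *There is a finitely ambiguous general MCFTG of multiplicity 1 and width 1, with $\mathit{mrk}_\Delta=0$, that has no equivalent lexicalized general PMCFTG.*

*Proof.* Let $\Delta=\{\delta\}$, let $A'$ be an alias of $A$, and take the rules

$$S\to A(\delta),\qquad A(x_1)\to\sigma(A(\gamma x_1),A'(\gamma x_1)),\qquad A(x_1)\to x_1.$$

The generated trees are the binary $\sigma$-trees in which every leaf at depth $i$ is replaced by $\gamma^i\delta$. So the grammar is finitely ambiguous. Let $t_n$ be the tree obtained from the complete binary tree of height $n$. Any two of its $\delta$'s have distance greater than $2n$.

Suppose that $H$ is an equivalent lexicalized general PMCFTG. For large $n$, take a derivation tree of $t_n$ and a minimal subtree with more than $\mu(H)$ nodes. This subtree has at most $\lambda(H)\mu(H)+1$ nodes, so it is a proper subtree and the size of its value is bounded independently of $n$.

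Since nothing is deleted, that value contains more than $\mu(H)$ occurrences of $\delta$. Two of them lie in the same component, and an instance of that component occurs in $t_n$. Thus $t_n$ has two $\delta$'s at bounded distance, a contradiction. ∎

## 7. Conclusion

Theorems 10 and 18 determine, for every multiplicity and width, the least increase of the multiplicity that lexicalization requires, and the least increase of the width for that multiplicity. Theorems 19 and 21 show that lexicalization survives the copying of nonterminals, but not the copying of variables.

Two quantitative questions remain. Lemma 8 may increase the rule-width, and we have not determined when the width and the rule-width can be preserved together. Also, our lower bounds concern non-parallel grammars, so we do not know whether the bounds of Theorem 19 are optimal.
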